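\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\cO{{\mathcal O}}
\def\Gal{{\rm Gal}}
\def\sep{{\rm sep}}
\def\perf{{\rm perf}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\cf}{{\it cf.\/}\ }

\title{The untilts of $\C_p^\flat$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the fields of characteristic zero whose tilt is $\C_p^\flat$, that is, the residue fields at the closed points of the Fargues--Fontaine curve of $\C_p^\flat$. Besides $\C_p$, they are the completed algebraic closures of the residue fields of those points of type 4 of the Berkovich line over $\Q_p$ whose field of constants is deeply ramified. Two such points give isomorphic fields exactly when they are related by an algebraic correspondence. Every deeply ramified extension of $\Q_p$ occurs as the field of constants for a continuum of pairwise non-isomorphic untilts.
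\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Tilting, which goes back to the field of norms of Fontaine and Wintenberger \cite{Win} and took its present form in \cite{Scholze}, attaches to a complete algebraically closed extension $C$ of $\Q_p$ a complete algebraically closed field $C^\flat$ of characteristic $p$. One calls $C$ an \emph{untilt} of $C^\flat$. Fargues and Fontaine showed that the untilts of a given field are the residue fields at the closed points of a curve (\cf \cite{FF14}, \cite{FF18}), and they asked whether every untilt of $\C_p^\flat$ is isomorphic to $\C_p$ as a topological field. Kedlaya and Temkin \cite{KT} proved that the answer is negative, by constructing continuous endomorphisms of $\C_p^\flat$ which are not surjective. Related pathologies of complete algebraically closed fields are studied in \cite{MR} and \cite{Temkin}.

This leaves the problem of saying which fields do occur. Equivalently, one asks for the orbits of the group of continuous automorphisms of $\C_p^\flat$ on the closed points of the curve. One restriction is formal. An untilt other than $\C_p$ must be of the form
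$$
C_x=\widehat{\overline{\cH(x)}},
$$
where $\cH(x)$ is the completed residue field of a point $x$ of type 4 of the Berkovich affine line over $\Q_p$. By \cite{KT}, some of the fields $C_x$ are untilts of $\C_p^\flat$. To our knowledge, no criterion was available to decide which ones.

We solve this problem in terms of the \emph{field of constants} $K_x=\cH(x)\cap\overline\Q_p$. Following Coates and Greenberg \cite{CG}, an algebraic extension of $\Q_p$ is \emph{deeply ramified} if it is not fixed by any ramification group in the upper numbering. Our main result, Theorem \ref{main}, states that for every prime $p$ and every point $x$ of type 4
\begin{equation}\label{basic}
C_x^\flat\simeq \C_p^\flat\quad\Longleftrightarrow\quad K_x \text{ is deeply ramified}.
\end{equation}
It also says when two of these fields are isomorphic. The link between the two sides of \eqref{basic} is the following. The field $\C_p^\flat$ is the completed algebraic closure of $\F_p((t))$, and the left hand side fails exactly when the tilted point is insensitive to all sufficiently small changes of the variable $t$. The ramification groups supply only a compact family of such changes, but it turns out that they control all the others.

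In \S \ref{sectpoints} we recall the points of type 4 and study the field of constants. We show that its commensurability class depends only on $C_x$, and we describe the isomorphisms between the fields $C_x$.

In \S \ref{secttower} we work in characteristic $p$. The facts which we need from ramification theory and from \cite{Win} are stated in \S \ref{sectnorms}. In \S \ref{sectmove} we extend small changes of $t$ to the extensions of bounded ramification, by the argument of Krasner used in \cite{Deligne} and \cite{Fontaine}. In \S \ref{sectperf} we pass to the perfection and prove the main estimate, Proposition \ref{estimate}. Its proof adapts Tate's normalized traces \cite{Tate}, in the form familiar from the theory of $(\varphi,\Gamma)$-modules (\cf \cite{CC}).

In \S \ref{sectone} we deduce the analogue of \eqref{basic} for extensions of $\C_p^\flat$.

In \S \ref{sectuntilts} we return to characteristic zero and prove the classification. We then show that every deeply ramified field occurs as a field of constants, and that the formal restriction above is far from sufficient. We end with an application to perfectoid fields which are not algebraically closed.

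\section{Points of type 4 and their fields of constants}\label{sectpoints}

Valuations are real valued and are denoted by $v$, with $v(p)=1$ in characteristic zero. ``Isomorphic'' always means isomorphic as topological fields. An isomorphism between complete extensions of $\Q_p$ is thus a $\Q_p$-linear isometry.

For a subset $A$ of a complete algebraically closed field, we let $\gen A$ be the smallest complete algebraically closed subfield containing $A$. It is the closure of the algebraic closure of the field generated by $A$. In a complete algebraically closed extension of $\Q_p$ we identify the closure of the algebraic closure of $\Q_p$ with $\C_p$. We put $G=\Gal(\overline\Q_p/\Q_p)$, and we write $G_B$ for the absolute Galois group of a field $B$.

\subsection{The position of an element}

Let $k\subset L$ be complete algebraically closed fields and let $x\in L\smallsetminus k$. The \emph{position} of $x$ over $k$ is the locally constant function $a\mapsto v(x-a)$ on $k$. It determines the valuation of $k(x)$. Since $k$ is closed in $L$, the number
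$$
s(x)=\sup_{a\in k}v(x-a)
$$
is finite. One says that $x$ is \emph{of type 4} over $k$ if this supremum is not attained (\cf \cite{Berk}, \S 1.4). If $L$ and $k$ have the same value group and the same residue field, then every element of $L\smallsetminus k$ is of type 4, since any approximation by an element of $k$ can be improved.

\begin{defn}
Let $M$ be a subfield of $L$ and let $c>0$. A field embedding $\phi:M\to L$ is \emph{$c$-close} if
$$
v(\phi(z)-z)\geq v(z)+c\,,\quad \forall z\in M .
$$
\end{defn}

Such an embedding is an isometry, and it extends to a $c$-close embedding of the closure of $M$. In characteristic $p$ it fixes every element of $M$ which is algebraic over $\F_p$, and its unique extension to $M^{1/p^j}$ is $cp^{-j}$-close.

\begin{lem}\label{nearby}
Let $x\in L\smallsetminus k$, let $c>0$, and let $x'\in L$ satisfy $v(x'-x)\geq s(x)+c$. Then $x'$ has the same position as $x$, and $x\mapsto x'$ defines a $c$-close $k$-embedding of the closure of $k(x)$ in $L$.
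\end{lem}

\proof The elements $z$ with $v(z-1)\geq c$ form a multiplicative group. This group contains $(x'-a)/(x-a)$ for every $a\in k$. Hence it contains $f(x')/f(x)$ for every non-zero $f\in k(T)$.
\endproof

\subsection{The field of constants}

When a group acts on $k$ by isometries, the \emph{stabilizer} of $x$ is the subgroup of those $\sigma$ such that $v(x-\sigma a)=v(x-a)$ for all $a\in k$. It is enough to check this condition on a dense subset of $k$.

\begin{lem}\label{constants}
Let $B\subset k$ be a complete subfield whose separable closure $B^\sep$ is dense in $k$. Let $\cH$ be the closure of $B(x)$ in $L$ and put $B_x=\cH\cap B^\sep$. Then the stabilizer of $x$ in $G_B$ is $\Gal(B^\sep/B_x)$.
\end{lem}

\proof Let $\sigma$ belong to the stabilizer. The automorphism of $k(x)$ which extends $\sigma$ and fixes $x$ is an isometry. Its extension to the closure of $k(x)$ is the identity on $\cH$, so that $\sigma$ fixes $B_x$.

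Conversely, $\cH$ and $B^\sep$ are linearly disjoint over $B_x$, because $B^\sep/B_x$ is Galois. Thus any $\sigma\in \Gal(B^\sep/B_x)$ extends to an $\cH$-automorphism of $\cH B^\sep$. This is an isometry since $\cH$ is complete. One gets $v(x-\sigma a)=v(x-a)$ for all $a\in B^\sep$.
\endproof

For $k=\C_p$ and $B=\Q_p$ we write $\cH(x)$ for $\cH$, $K_x$ for $B_x$, and $S_x\subset G$ for the stabilizer. The valuation $f\mapsto v(f(x))$ of $\Q_p[T]$ is the point of the Berkovich line over $\Q_p$ \emph{represented} by $x$. It determines the fields
$$
K_x\subset\cH(x)\subset C_x=\gen x
$$
up to isomorphism, and we denote it by $x$ as well.

\subsection{The isomorphism class of $C_x$}

We say that two points of type 4 are \emph{in correspondence} if they can be represented, in one and the same field, by two elements which are algebraically dependent over $\Q$. Two subfields of $\overline\Q_p$ are \emph{commensurable} if their compositum is finite over both.

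\begin{prop}\label{isoclass}
Let $x$ be of type 4 over $\C_p$.
\begin{enumerate}
\item[(a)] Every $y\in C_x\smallsetminus \C_p$ has the same position as some $y'\in C_x$ which is algebraic over $\Q(x)$. In particular, only countably many positions occur in $C_x$.
\item[(b)] For every $y\in C_x\smallsetminus\C_p$, the fields $K_x$ and $K_y$ are commensurable.
\item[(c)] For a point $y$ of type 4, one has $C_x\simeq C_y$ if and only if $x$ and $y$ are in correspondence.
\end{enumerate}
\end{prop}

\proof (a) The algebraic closure of $\Q(x)$ is countable and dense in $C_x$. One applies Lemma \ref{nearby}.

(b) Take $y'$ as in (a). By Lemma \ref{constants} one has $K_y=K_{y'}$. Since $y'\notin\C_p$, the element $x$ is algebraic over $\Q(y')$. Thus the closure $\cH'$ of $\Q_p(x,y')$ is finite over both $\cH(x)$ and $\cH(y')$. By the linear disjointness used above, $\cH'\cap\overline\Q_p$ is finite over both $K_x$ and $K_{y'}$.

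(c) If the elements $x$ and $y$ are algebraically dependent, then $\gen x=\gen y$. Conversely, an isomorphism $C_y\to C_x$ represents the point $y$ by an element of $C_x\smallsetminus\C_p$. By (a), this element may be replaced by one which is algebraic over $\Q(x)$.
\endproof

\section{The cyclotomic tower in characteristic $p$}\label{secttower}

\subsection{Ramification and the field of norms}\label{sectnorms}

Let $B$ be a local field, with the valuation for which $v(B^*)=\Z$. The ramification groups $G_B^u$, $u>0$, form a decreasing family of closed normal pro-$p$ subgroups of $G_B$. They lie in the inertia group $G_B^0$, their intersection is trivial, and they do not change under unramified extension of $B$.

We use the following description of them (\cite{Serre}, Chapter IV, and the appendix of \cite{Deligne} for extensions which are not Galois). Let $B'/B$ be finite and separable, write $\cO_{B'}=\cO_B[z]$, and let $z_i$ be the conjugates of $z$ over $B$. Then, for $u>0$,
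\begin{equation}\label{herbrand}
\sum_i\min\{c,v(z_i-z)\}=u+1\ \Longrightarrow\ G_B^u\,G_{B'}=\{\sigma\in G_B\,|\,v(\sigma z-z)\geq c\}.
\end{equation}
Every open subgroup of $G$ contains some $G^u$. Hence the property of being deeply ramified depends only on the commensurability class of a field.

Let $F=\C_p^\flat$. The group $G$ acts on $F$ by isometries. Let $\epsilon=(1,\zeta_p,\zeta_{p^2},\ldots)\in F$, so that $\sigma\epsilon=\epsilon^{\chi(\sigma)}$, where $\chi$ is the cyclotomic character. We put
$$
t=\epsilon-1\,,\qquad E=\F_p((t))\,,\qquad H=\ker\chi .
$$
On $F$ and its extensions we normalize the valuation by $v(t)=1$. For an open subgroup $H'$ of $H$ we set
$$
\psi_{H'}(u)=\int_0^u[G^0:G^w(G^0\cap H')]\,dw\,,\qquad \psi=\psi_H .
$$
The function $\psi$ is an increasing bijection of $[0,\infty)$. For every integer $n\geq1$ one has $\chi(G^n)=1+p^n\Z_p$ and $\psi(n)=p^n-1$. The theory of the field of norms (\cite{Win}, \S\S 3 and 4) gives the following three facts.
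\smallskip

(w1)~The field $E^\sep$ is dense in $F$ and stable under $G$, and the action identifies $H$ with $G_E$.
\smallskip

(w2)~If $H^b$ denotes the ramification filtration of $G_E$, then $H\cap G^u=H^{\psi(u)}$ for $u\geq0$.
\smallskip

(w3)~Let $H'$ be open in $H$ and normal in $G$. Let $E'\subset E^\sep$ be its fixed field, $e$ the ramification index of $E'/E$, and $\pi$ a uniformizer of $E'$. Then every $\sigma\in G^u$, $u>0$, acts trivially on the residue field of $E'$ and satisfies $e\,v(\sigma\pi/\pi-1)\geq\psi_{H'}(u)$.
\smallskip

For $b>0$ we let $E^{(b)}\subset E^\sep$ be the fixed field of $H^b$. By (w2) it is stable under $G$. Until the end of \S \ref{sectone}, $L$ denotes a complete algebraically closed extension of $F$.

\subsection{Moving the variable $t$}\label{sectmove}

Let $E'\subset E^\sep$ be a finite extension of $E$, and write $E'=\F_q((\pi))$. Let $P\in\F_q[[t]][X]$ be the Eisenstein polynomial of $\pi$, with roots $\pi_1=\pi,\pi_2,\ldots,\pi_e$. We put $c_i=v(\pi_i/\pi-1)$ and
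$$
m=\max_{i>1}c_i\,,\qquad d=\sum_{i>1}c_i\,,\qquad \Phi(c)=\sum_{i=1}^e\min\{c,c_i\},
$$
with $m=0$ if $e=1$. One has $0\leq m\leq d$. The function $\Phi$ is strictly increasing on $[0,\infty)$, and $\Phi(c)\leq c+d$, with equality for $c\geq m$.

\begin{lem}\label{finitelevel}
Let $b,c>0$, and let $t'\in L$ be such that $\delta=v(t'/t-1)>0$.
\begin{enumerate}
\item[(a)] One has $E'\subset E^{(b)}$ if and only if $m+d<b$.
\item[(b)] One has $v(dz/dt)\geq v(z)-1-d$ for all $z\in E'$.
\item[(c)] A $c$-close embedding $E'\to L$ with $t\mapsto t'$ exists if and only if $\Phi(c)\leq\delta$.
\item[(d)] If $c>m$, there is at most one such embedding.
\end{enumerate}
\end{lem}

\proof (a) We apply \eqref{herbrand} over $\F_q((t))$, with $z=\pi$ and with $c+1/e$ in place of $c$. It shows that the orbit of $\pi$ under $H^{\Phi(c)}$ consists of the $\pi_i$ with $c_i\geq c$. Thus $H^b$ fixes $E'$ exactly when $b>\Phi(m)=m+d$.

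(b) Write $P=X^e+\sum_{j<e}a_j(t)X^j$. Differentiating $P(\pi)=0$ gives
$$
P'(\pi)\,\frac{d\pi}{dt}=-\sum_{j<e}\frac{da_j}{dt}\,\pi^j .
$$
The right hand side is a unit, since $P$ is an Eisenstein polynomial. As $v(\pi P'(\pi))=1+d$, one gets $v(\pi^{-1}d\pi/dt)=-1-d$. The assertion follows by expanding $z$ in powers of $\pi$.

(c) Let $\tilde P$ be obtained from $P$ by substituting $t'$ for $t$. This substitution is an isometric embedding of $\F_q((t))$ in $L$. Therefore the roots $\tilde\pi_i$ of $\tilde P$ have valuation $1/e$, and for any one of them, say $\tilde\pi$, the numbers $v(\tilde\pi_i/\tilde\pi-1)$ are the $c_i$ up to order.

A $c$-close embedding with $t\mapsto t'$ is continuous and fixes $\F_q$. It thus sends $\pi$ to a root $\tilde\pi$ of $\tilde P$ with $v(\tilde\pi/\pi-1)\geq c$. Conversely, such a root defines an embedding which extends the substitution, and this embedding is $c$-close, as one sees on power series in $\pi$.

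We may assume that $t'\neq t$. Let $\tilde\pi$ be a root nearest to $\pi$ and put $\tilde c=v(\tilde\pi/\pi-1)$. Then $v(\pi-\tilde\pi_i)=\min\{v(\pi-\tilde\pi),v(\tilde\pi-\tilde\pi_i)\}$ for all $i$, so that $v(\tilde P(\pi))=1+\Phi(\tilde c)$. On the other hand
$$
\tilde P(\pi)=\sum_{j<e}(a_j(t')-a_j(t))\,\pi^j
$$
has valuation $v(t'-t)=1+\delta$, the term $j=0$ being dominant. Hence $\Phi(\tilde c)=\delta$, and $c\leq\tilde c$ is equivalent to $\Phi(c)\leq\delta$.

(d) The images of $\pi$ under two such embeddings are roots $\tilde\pi_i,\tilde\pi_j$ of $\tilde P$ with $v(\tilde\pi_i/\tilde\pi_j-1)\geq c>m$. They are therefore equal.
\endproof

These bounds are uniform on the infinite extension $E^{(b)}$.

\begin{prop}\label{bounded}
Let $b,c>0$.
\begin{enumerate}
\item[(a)] One has $v(dz/dt)\geq v(z)-1-b$ for all $z\in E^{(b)}$.
\item[(b)] If $t'\in L$ and $v(t'/t-1)\geq b+c$, there is a $c$-close embedding $E^{(b)}\to L$ with $t\mapsto t'$.
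\item[(c)] If $\psi(u)>b$, every $\sigma\in G^u$ is $(\psi(u)-b)$-close on $E^{(b)}$.
\end{enumerate}
\end{prop}

\proof Every finite subextension $E'$ of $E^{(b)}$ has $d<b$, which gives (a). In (b) one has $\Phi(c)\leq c+d\leq \delta$. The $c$-close embeddings of the various $E'$ with $t\mapsto t'$ thus form a projective system of non-empty finite sets, and its limit is not empty.

(c) Let $u_0=\psi^{-1}(b)$. By (w2), $E^{(b)}$ is the union of the fixed fields $E'$ of the groups $H'=H\cap N$, where $N$ runs through the open normal subgroups of $G$ which contain $G^{u_0}$. For $w\geq u_0$ one has $G^w\cap H\subset H'$, and hence
$$
[G^w(G^0\cap H):G^w(G^0\cap H')]=[G^0\cap H:G^0\cap H']=e .
$$
Integrating from $u_0$ to $u$ gives $\psi_{H'}(u)\geq e(\psi(u)-b)$. One concludes by (w3), since $E'=\F_q((\pi))$.
\endproof

\subsection{The passage to the perfection}\label{sectperf}

An embedding which is $c$-close on $E^{(b)}$ is only $cp^{-j}$-close on $p^j$-th roots, so that the bound disappears on the perfection. What survives is a comparison with a single element of $G$. The reason is that the Frobenius rescales the gain and the loss by the same factor.

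\begin{prop}\label{estimate}
Let $b,u>0$ and put $M=E^{(b)}$. There exist $\gamma\in G^u$ and $A>0$ with the following property. If $c\geq A$ and $\phi:M\to L$ is a $c$-close embedding, then its extension to $M^\perf=\bigcup_jM^{1/p^j}$ satisfies
\begin{equation}\label{compare}
v(\phi(a)-a)\geq\min\{v(\gamma a-a),\ v(a)+c-A\}\,,\quad\forall a\in M^\perf .
\end{equation}
\end{prop}

\proof Choose an integer $n\geq u$ such that $p(p^n-1-b)>p^n$, and choose $\gamma\in G^n$ with $\chi(\gamma)=1+p^n$. By Proposition \ref{bounded} (c), $\gamma$ is $(p^n-1-b)$-close on $M$.

Since $M$ is separable and algebraic over $E$, one has
$$
M=\bigoplus_{i=0}^{p-1}\epsilon^iM^p .
$$
Each summand is stable under $\gamma$. The $i$-th summand is the eigenspace of $D=\epsilon\,d/dt$ for the eigenvalue $i$, so the projection on it is a polynomial of degree $p-1$ in $D$ with coefficients in $\F_p$. By Proposition \ref{bounded} (a), this projection lowers valuations by at most $\beta=(p-1)(b+1)$.

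Let $z=\epsilon^iz_1^p$ with $0<i<p$ and $z_1\in M^*$. Then
$$
\gamma z/z=\epsilon^{ip^n}(\gamma z_1/z_1)^p .
$$
Here $v(\epsilon^{ip^n}-1)=p^n$, while $v((\gamma z_1/z_1)^p-1)>p^n$ by the choice of $n$. Thus $v(\gamma z-z)=v(z)+p^n$. Put $N=\bigoplus_{i\neq0}\epsilon^iM^p$. Applying this equality to each component, one obtains
\begin{equation}\label{onN}
v(z)\geq v(\gamma z-z)-\beta-p^n\,,\quad\forall z\in N .
\end{equation}

Taking roots in $M=M^p\oplus N$ gives $M^{1/p^j}=M^{1/p^{j-1}}\oplus N^{1/p^j}$, where the first projection lowers valuations by at most $\beta p^{-j}$. Hence
$$
M^\perf=M\oplus\bigoplus_{j\geq1}N^{1/p^j}.
$$
The associated projection $R_j:M^\perf\to M^{1/p^j}$ commutes with $\gamma$, and it lowers valuations by at most $\sum_{l>j}\beta p^{-l}\leq\beta p^{-j}$.

We write $a\in M^\perf$ as the finite sum of $a_0=R_0a$ and of the $a_j=(R_j-R_{j-1})a\in N^{1/p^j}$, $j\geq1$. One has $v(a_0)\geq v(a)-\beta$ and
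$$
v(\gamma a_j-a_j)=v\big((R_j-R_{j-1})(\gamma a-a)\big)\geq v(\gamma a-a)-\beta p^{1-j}.
$$
Put $A=(p+1)\beta+p^n$. The inequality \eqref{onN}, applied to $a_j^{p^j}$, now gives
$$
v(a_j)\geq v(\gamma a-a)-Ap^{-j}\,,\quad\forall j\geq1 .
$$
Since $\phi$ is $cp^{-j}$-close on $M^{1/p^j}$ and $c\geq A$, it follows that $v(\phi(a_j)-a_j)\geq v(\gamma a-a)$ for $j\geq1$. Finally $v(\phi(a_0)-a_0)\geq v(a)+c-A$. Summing over $j$ proves \eqref{compare}.
\endproof

\section{The extensions of $\C_p^\flat$ with one generator}\label{sectone}

For $y\in L\smallsetminus F$ we let $S_y$ be the stabilizer of $y$ in $G$. By Lemma \ref{constants} one has
\begin{equation}\label{stabH}
S_y\cap H=\Gal(E^\sep/E_y),
\end{equation}
where $E_y$ is the intersection of $E^\sep$ with the closure of $E(y)$. We first show that if $t$ can be moved while $y$ is kept fixed, then $S_y$ is large.

\begin{prop}\label{first}
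Let $y\in L\smallsetminus F$ with $v(y)>0$. If $t\notin\gen y$, then $S_y$ contains $G^u$ for some $u$.
\end{prop}

\proof Let $\rho=\sup_{z\in\gen y}v(t-z)$, so that $1\leq\rho<\infty$. Let $\cK$ be the closure of $\gen y(t)$. It contains $E_y$. We apply Lemma \ref{nearby} over $k=\gen y$. For $c>0$ and $t'\in L$ with $v(t'-t)\geq\rho+c$, it gives a $c$-close embedding
$$
\phi_{t'}:\cK\to L\,,\qquad \phi_{t'}(y)=y\,,\quad\phi_{t'}(t)=t'.
$$

Let $E'\subset E_y$ be finite over $E$, with invariants $m$ and $d$. Choose an integer $l>\rho+m$, and take $t'=t+t^l$ and $c=l-\rho$. By Lemma \ref{finitelevel} (c), applied to the restriction of $\phi_{t'}$, one has
$$
c+d=\Phi(c)\leq l-1 .
$$
Thus $d<\rho$ and $m+d<2\rho$. Lemma \ref{finitelevel} (a) then shows that $E_y\subset E^{(b)}$ for $b=2\rho$.

Now choose $u$ with $\psi(u)\geq3b$. Let $\sigma\in G^u$ and put $t'=\sigma t$. By Proposition \ref{bounded} (c), $\sigma$ is $2b$-close on $E_y$. In particular $v(t'-t)\geq\rho+b$, so that $\phi=\phi_{t'}$ is defined and $b$-close. The embeddings $\sigma$ and $\phi$ agree on $t$, and every finite subextension of $E_y$ has $m<b$. By Lemma \ref{finitelevel} (d), they agree on $E_y$.

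We extend $\phi$ to the algebraic closure of $\cK$ in $L$. The extension is an isometry because $\cK$ is complete. Since $\phi(E)=\sigma(E)=E$, it maps $E^\sep$ onto itself, and there it is of the form $\sigma h$ with $h\in\Gal(E^\sep/E_y)$. For $a\in E^\sep$ one has
$$
v(y-\sigma ha)=v(\phi(y-a))=v(y-a).
$$
Hence $\sigma h\in S_y$. As $h\in S_y$ by \eqref{stabH}, we get $\sigma\in S_y$.
\endproof

In the opposite direction we use the estimate of \S \ref{sectperf}.

\begin{prop}\label{second}
Let $y\in L$ be of type 4 over $F$, and assume that $S_y$ contains $G^u$ for some $u>0$. Then $y\notin\gen{t'}$ for every $t'\in L$ sufficiently close to $t$.
\end{prop}

\proof Put $b=\psi(u)$ and $M=E^{(b)}$. By (w2) one has $H^b\subset S_y$. Let $\gamma\in G^u$ and $A$ be given by Proposition \ref{estimate}. Write $s=s(y)$, note that $v(y)<s$, and put $c=A+s-v(y)$.

Let $t'\in L$ satisfy $v(t'/t-1)\geq b+c$. By Proposition \ref{bounded} (b) there is a $c$-close embedding $\phi:M\to L$ with $\phi(t)=t'$. We extend it to the algebraic closure of $E$, where it is an isometry since $E$ is complete, and then by continuity to $F$. The field $\phi(F)$ is complete and algebraically closed, so it contains $\gen{t'}$. It is enough to show that $y\notin\phi(F)$.

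Let $v(y)\leq r<s$. We claim that there is $a\in M^\perf$ with $v(y-a)>r$. This is the argument of Ax \cite{Ax} in characteristic $p$. Choose $a'\in E^\sep$ with $v(y-a')>r$. Since $H^b\subset S_y$, one has $v(ha'-a')>r$ for each of the finitely many conjugates $ha'$ of $a'$ over $M^\perf$. In a finite Galois extension of $M^\perf$ containing $a'$, choose an element $z$ of trace $1$. This extension is perfect, and the elements $z^{1/p^l}$ also have trace $1$. Then $a={\rm Tr}(z^{1/p^l}a')$ satisfies
$$
a-a'=\sum_hh(z^{1/p^l})\,(ha'-a').
$$
For large $l$ this sum has valuation $>r$, which proves the claim.

One has $v(a)=v(y)$, and $v(\gamma a-a)>r$ because $\gamma\in S_y$. By \eqref{compare} and the choice of $c$,
$$
v(\phi(a)-a)\geq\min\{v(\gamma a-a),s\}>r ,
$$
so that $v(y-\phi(a))>r$.

Suppose now that $y=\phi(y_0)$ with $y_0\in F$. Then $v(y_0-a)=v(y-\phi(a))>r$, and hence $v(y-y_0)>r$. Since $r$ is arbitrarily close to $s$, the supremum $s(y)$ is attained at $y_0$. This contradicts the assumption that $y$ is of type 4.
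\endproof

\begin{thm}\label{charp}
Let $y$ be of type 4 over $F$, with $v(y)>0$, and let $L=\gen{t,y}$. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] The field $L$ is isomorphic to $F$.
\item[(b)] One has $L=\gen y$.
\item[(c)] The group $S_y$ contains none of the groups $G^u$.
\end{enumerate}
\end{thm}

\proof Condition (c) implies (b) by Proposition \ref{first}. Since $v(y)>0$, the field $\gen y$ is a completed algebraic closure of $\F_p((y))$. Thus (b) implies (a).

The elements of $\overline{\F_p(t)}\smallsetminus\overline\F_p$ are dense in $F$, and each such element $z$ satisfies $\gen z=F$. Under (a) there are therefore elements $t'\in L$, arbitrarily close to $t$, with $\gen{t'}=L$. By Proposition \ref{second} this implies (c).
\endproof

\section{The untilts of $\C_p^\flat$}\label{sectuntilts}

\subsection{The classification}

Let $C$ be a complete algebraically closed extension of $\Q_p$. Then $C^\flat$ is a complete algebraically closed extension of $F$ with the same residue field as $C$. We recall the following properties (\cite{Scholze}, \S 3 and Theorem 5.2).
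\smallskip

(t1)~There is a multiplicative surjection $C^\flat\to C$, $y\mapsto y^\sharp$, which is additive modulo $p$ on the ring of integers. With our normalizations, $v(y^\sharp)=\frac p{p-1}v(y)$. Its restriction $F\to\C_p$ is surjective and $G$-equivariant.
\smallskip

(t2)~Tilting is an inclusion preserving bijection from the complete algebraically closed fields between $\C_p$ and $C$ to those between $F$ and $C^\flat$.
\smallskip

An element $y\in C^\flat$ is a compatible system of $p$-power roots of $y^\sharp$. It thus belongs to the tilt of an intermediate field as in (t2) exactly when $y^\sharp$ belongs to that field. Hence
\begin{equation}\label{generation}
C=\gen{y^\sharp}\quad\Longleftrightarrow\quad C^\flat=\gen{t,y}.
\end{equation}

\begin{thm}\label{main}
Let $C$ be a complete algebraically closed extension of $\Q_p$.
\begin{enumerate}
\item[(a)] One has $C^\flat\simeq\C_p^\flat$ if and only if either $C=\C_p$, or $C=C_x$ for an element $x$ of type 4 such that $K_x$ is deeply ramified.
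\item[(b)] In the second case, $K_z$ is deeply ramified for every $z\in C\smallsetminus\C_p$.
\item[(c)] The map $x\mapsto C_x$ induces a bijection from the points of type 4 over $\Q_p$ with deeply ramified field of constants, taken up to correspondence, onto the isomorphism classes of untilts of $\C_p^\flat$ other than $\C_p$.
\end{enumerate}
\end{thm}

\proof Assume that $C^\flat\simeq F$ and $C\neq\C_p$. Then $C^\flat=\gen y$ for some $y$, so that $C=C_x$ with $x=y^\sharp$, by \eqref{generation}. The residue field of $C^\flat$ is $\overline\F_p$, and its value group has dimension one over $\Q$. By (t1), $C$ has the same residue field and value group as $\C_p$. Thus $x$ is of type 4.

To obtain (a), it remains to prove \eqref{basic} for any $x$ of type 4. Let $C=C_x$. Choose $a,\lambda\in\overline\Q$ with
$$
s(x)-1<v(\lambda)<v(x-a),
$$
and replace $x$ by $(x-a)/\lambda$. This changes neither $C$ nor, by Proposition \ref{isoclass} (b), the commensurability class of $K_x$. We may therefore assume that $0<v(x)<s(x)<1$. Choose $y\in C^\flat$ with $y^\sharp=x$. Then $v(y)>0$ and $C^\flat=\gen{t,y}$. Moreover
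$$
\frac p{p-1}\,v(y-z)=v(x-z^\sharp)\,,\quad\forall z\in F .
$$
Indeed, for $v(z)\geq0$ this follows from the congruence $(y-z)^\sharp\equiv x-z^\sharp$ modulo $p$, since $v(x-z^\sharp)<1$. For $v(z)<0$ both sides are equal to $v(z^\sharp)$.

By (t1), this identity shows that $y$ is of type 4 over $F$ and that $S_y=S_x$. By Lemma \ref{constants}, $S_x=\Gal(\overline\Q_p/K_x)$. Thus \eqref{basic} is the equivalence of (a) and (c) in Theorem \ref{charp}.

Statements (b) and (c) now follow from Proposition \ref{isoclass}. Note that $C_x$ is not isomorphic to $\C_p$, since $\overline\Q_p$ is not dense in it.
\endproof

\subsection{Realizing the deeply ramified fields}

We now show that the field of constants is subject to no further restriction.

\begin{lem}\label{deep}
Let $K\subset\overline\Q_p$ be deeply ramified.
\begin{enumerate}
\item[(a)] The value group of $K$ contains $\Z[1/p]$.
\item[(b)] Let $K'\subset K$ be finite over $\Q_p$ and let $\eta>0$. There is $z\in\cO_K$ such that $v(\sigma z-z)<\eta$ for all $\sigma\in G\smallsetminus G_{K'}$.
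\end{enumerate}
\end{lem}

\proof Choose $u>0$ with $G^u\subset G_{K'}$. For a finite extension $K''$ of $K'$ inside $K$, put $\nu=[G^u:G^u\cap G_{K''}]$. These indices are unbounded. Otherwise $G^u\cap G_K$ would be open in $G^u$, and would contain some $G^{u'}$. Since $G^u$ is a normal pro-$p$ subgroup of $G^0$, the index $\nu$ is a power of $p$ which divides the ramification index of $K''$. This gives (a).

Write $\cO_{K''}=\Z_p[z]$, and let $c$ correspond to $u$ as in \eqref{herbrand}. Exactly $\nu$ conjugates $z_i$ satisfy $v(z_i-z)\geq c$, so that $\nu c\leq u+1$. For $K''$ large one thus has $c\leq\eta$. If $\sigma\notin G_{K'}$, then $\sigma\notin G^uG_{K''}$, and hence $v(\sigma z-z)<c$.
\endproof

\begin{prop}\label{realize}
Let $K\subset\overline\Q_p$ be an extension of $\Q_p$ with dense value group, and let $s\in\R$.
\begin{enumerate}
\item[(a)] There is an element $x$ of type 4 over $\C_p$ with $s(x)=s$ and $K_x\subset K$.
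\item[(b)] If $K$ is deeply ramified, one can choose $x$ so that $K_x=K$.
\end{enumerate}
\end{prop}

\proof Let us call a disc $D(a,r)=\{z\in\C_p\,|\,v(z-a)\geq r\}$ \emph{admissible} if $a\in K$ and $r<s$. An admissible disc contains admissible discs with $r$ arbitrarily close to $s$. As the value group is dense, it also contains two disjoint admissible discs, and hence one which avoids any given point.

Assume that $K$ is deeply ramified, and let $K'\subset K$ be finite over $\Q_p$. We claim that an admissible disc $D(a,r)$ contains an admissible disc which is moved by every $\sigma\notin G_{K'}$.

Choose $r<r_1<r_2<s$ so that none of the finitely many numbers $v(\sigma a-a)$, $\sigma\in G$, lies in $[r_1,r_2]$. By Lemma \ref{deep} (a) there is $\lambda\in K$ with $v(\lambda)=j/p^l\in(r_1,r_2)$. Multiplying $\lambda$ by a root of unity in $K$, we may assume that $\lambda^{p^l}/p^j$ has residue $1$. Then $\sigma\lambda/\lambda$ has residue $1$ for all $\sigma\in G$. Choose $\eta>0$ smaller than $r_2-v(\lambda)$ and than all the numbers $v(\sigma\lambda/\lambda-1)$, and take $z$ as in Lemma \ref{deep} (b). For $\sigma\notin G_{K'}$, the element
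$$
\sigma(\lambda z)-\lambda z=\lambda(\sigma z-z)+(\sigma\lambda-\lambda)\,\sigma z
$$
has valuation $v(\lambda)+v(\sigma z-z)$. This lies in $(r_1,r_2)$, so it differs from $v(\sigma a-a)$. With $a'=a+\lambda z$ one gets $v(\sigma a'-a')<r_2$. The disc $D(a',r_2)\subset D(a,r)$ proves the claim.

We can now construct a decreasing sequence of admissible discs $D_n=D(a_n,r_n)$, with $r_n\to s$, such that every element of the countable set $\overline\Q$ is avoided by some $D_n$. The field $K$ is a countable union of finite extensions $K'$. In case (b) we also arrange that for each of them some $D_n$ is moved by all $\sigma\notin G_{K'}$.

The intersection of the $D_n$ is empty, since otherwise it would be a disc $D(z,s)$ and would meet $\overline\Q$. The sequence thus defines a valuation of $\C_p(T)$ (\cite{Berk}, \S 1.4). The image $x$ of $T$ in the completed algebraic closure satisfies
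$$
D_n=\{z\in\C_p\,|\,v(x-z)\geq r_n\}.
$$
Hence $x$ is of type 4, $s(x)=s$, and $S_x$ is the common stabilizer of the $D_n$. This group contains $G_K$, and it is equal to $G_K$ in case (b). One concludes by Lemma \ref{constants}.
\endproof

\begin{cor}\label{many}
\begin{enumerate}
\item[(a)] For every deeply ramified field $K$, there are $2^{\aleph_0}$ pairwise non-isomorphic untilts $C_x$ of $\C_p^\flat$ with $K_x=K$.
\item[(b)] There are $2^{\aleph_0}$ pairwise non-isomorphic fields $C_x$, with $x$ of type 4, which are not untilts of $\C_p^\flat$.
\end{enumerate}
\end{cor}

\proof The set $\{s(z)\,|\,z\in C_x\smallsetminus\C_p\}$ is an isomorphism invariant of $C_x$. It contains $s(x)$, and it is countable by Proposition \ref{isoclass} (a). As $s$ runs through $\R$, Proposition \ref{realize} therefore yields $2^{\aleph_0}$ isomorphism classes. For (b) one takes for $K$ the maximal tamely ramified extension of $\Q_p$, which has value group $\Q$ and is fixed by every $G^u$ with $u>0$. In both cases one applies \eqref{basic}.
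\endproof

\begin{rem}{\rm
The existence of one untilt different from $\C_p$ is the theorem of Kedlaya and Temkin \cite{KT}, which the above argument recovers. The fields in (a) and (b) all have value group $\Q$ and residue field $\overline\F_p$, and each is the completed algebraic closure of a simple extension of $\C_p$. What separates the two families is the ramification of the constants.
}\end{rem}

\subsection{The algebraic part of a perfectoid field}

Corollary \ref{many} shows that an untilt of $\C_p^\flat$ need not be determined by its algebraic numbers. Nevertheless, Theorem \ref{main} forces the perfectoid fields below it to contain many of them.

\begin{cor}\label{algpart}
Let $\cK$ be a perfectoid field of characteristic zero whose tilt is isomorphic to the completion of an algebraic extension of $\F_p((T))$. Then the algebraic closure of $\Q_p$ in $\cK$ is deeply ramified. Equivalently, the image of $G_\cK\to G$ contains none of the groups $G^u$.
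\end{cor}

\proof Let $C$ be the completed algebraic closure of $\cK$. Its tilt is the completed algebraic closure of $\cK^\flat$ (\cite{Scholze}, \S 3), and so $C^\flat\simeq\C_p^\flat$.

If $\cK$ contains an element $z\notin\C_p$, then it contains $K_z$, which is deeply ramified by Theorem \ref{main} (b). If $\cK\subset\C_p$, the assertion is classical. In that case $\cK$ is the completion of $\cK\cap\overline\Q_p$ by \cite{Ax}, and an algebraic extension of $\Q_p$ has perfectoid completion exactly when it is deeply ramified (\cite{CG}, \S 2 and \cite{GR}, \S 6.6).
\endproof

\end{document}
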